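\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{deBranges}{De Branges' theorem}
\newtheorem*{Milin}{Milin's exponentiation inequality}
\newtheorem*{Weinstein}{Weinstein's identity}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title[Powers of univalent functions]{The asymptotic Bieberbach inequality fails for powers below $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
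Hayman and Lingham conjectured that the Koebe function asymptotically maximizes the coefficients of $(f(z)/z)^\lambda$ among normalized univalent functions exactly when $\lambda\geq 1/2$. We disprove this by showing that it fails to do so for every $0<\lambda<3/4$. In particular, the largest possible coefficients of odd univalent functions do not tend to $1$. We also prove that the Koebe function is asymptotically extremal for $\lambda\geq 13/16$, which was known for $\lambda\geq1$.
\end{abstract}
\maketitle

\section{Introduction}
W. K. Hayman and J. A. Hummel \cite{HH86} studied the analogue of the Bieberbach conjecture for powers of univalent functions. Let $\cS$ be the class of univalent functions $f(z)=z+\dotsb$ in the unit disk $\D$, and for $\lambda,\beta>0$ write
\[
\Big(\frac{f(z)}{z}\Big)^{\lambda}=\sum_{n\geq0}a_n(\lambda,f)z^n,\qquad (1-z)^{-\beta}=\sum_{n\geq0}d_n(\beta)z^n.
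\]
The Koebe function $f_*(z)=z(1-z)^{-2}$ has $a_n(\lambda,f_*)=d_n(2\lambda)$. Hayman and Hummel proved that, for $\lambda>\frac14$, the quotients
\[
K_n(\lambda)=\max_{f\in\cS}\frac{|a_n(\lambda,f)|}{d_n(2\lambda)}
\]
converge to a limit $K(\lambda)\geq1$. Hayman and Lingham \cite[Problem and Update 6.36]{HL19} state the conjecture that
\begin{equation}\label{eq:conj}
K(\lambda)=1\qquad\text{if and only if}\qquad\lambda\geq\tfrac12.
\end{equation}

Aharonov, Grinshpan, and Hayman and Hummel observed independently that de Branges' theorem \cite{dB85} gives $K_n(\lambda)=1$ for $\lambda\geq1$, see \cite{HL19}. In the other direction, it is shown in \cite{HH86} that $K(\lambda)>1$ for a range of exponents below $\frac12$. As far as we know, no case with $\frac12\leq\lambda<1$ had been decided.

We show that \eqref{eq:conj} is false, and that the threshold is not $\lambda=1$ either.

\begin{theorem}\label{main}
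\leavevmode
\begin{enumerate}[(i)]
\item If $0<\lambda<\frac34$, then $\liminf_{n\to\infty}K_n(\lambda)>1$.
\item If $\lambda\geq\frac{13}{16}$, then $\lim_{n\to\infty}K_n(\lambda)=1$.
\end{enumerate}
\end{theorem}

We do not decide the range $\frac34\leq\lambda<\frac{13}{16}$, where we expect that $K(\lambda)=1$.

\subsection*{Motivation}
The central case is $\lambda=\frac12$. The odd functions in $\cS$ are the functions $\sqrt{f(z^2)}=\sum c_{2n+1}z^{2n+1}$ with $f\in\cS$, and $c_{2n+1}=a_n(\frac12,f)$. Littlewood and Paley \cite{LP32} conjectured that $|c_{2n+1}|\leq1$, and Fekete and Szeg\H{o} \cite{FS33} disproved this for $c_5$. Hayman \cite{Hay55} showed that each fixed odd function does satisfy the inequality for all large $n$, and \eqref{eq:conj} would give $|c_{2n+1}|\leq1+o(1)$ uniformly in the class. By Theorem~\ref{main}, there is instead an absolute constant $\delta>0$ such that, for every large $n$, some odd function in $\cS$ has $|c_{2n+1}|>1+\delta$.

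A parallel question concerns the coefficients of
\[
f'(z)^{-q}=\sum_{n\geq0}b_n(q,f)z^n,\qquad q>0.
\]
Bertilsson \cite{Ber98} proved that $|b_n(q,f)|\leq|b_n(q,f_*)|$ for $n\leq2q+1$. Roth and Wirths \cite{RW05} studied the general question of when this inequality holds. For $q=2$ and all $n$ it would be a sharp form of Brennan's conjecture, which has recently been proved \cite{OAI26,BIPS26}. Our construction shows that this sharp form is false.

\begin{theorem}\label{second}
If $0<q<\frac52$, then
\[
\liminf_{n\to\infty}\ \max_{f\in\cS}\frac{|b_n(q,f)|}{|b_n(q,f_*)|}>1.
\]
\end{theorem}

The counterexamples use two classical tools: the passage from large coefficients to univalent functions in a half-plane, due to Hayman \cite{Hay58}, and the second variation, see \cite{DS62,Bom67}. Informally, we perturb the slit of the map $z^2$ in two ways, both at a large distance $L$ from the origin. One perturbation is a bend through an angle $\varepsilon$. The other is a ripple of frequency one and angular amplitude $\varepsilon L^{-1/2}$. Each lowers the modulus of the normalized coefficient by $O(\varepsilon^2)$. The ripple also adds an imaginary term of size $\varepsilon L^{1/2-2\lambda}$, and the bend rotates this term through an angle $\varepsilon L$. The resulting gain $\varepsilon^2L^{3/2-2\lambda}$ exceeds the loss when $\lambda<\frac34$.

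For Theorem~\ref{main}(ii) we combine an inequality of Milin \cite{Mil77} with Weinstein's form \cite{Wei91} of de Branges' argument. This reduces the problem to the positivity of an integral of a Bessel function. We prove that by expressing the integral through squares of Bessel functions, a method developed by Gasper \cite{Gas75}.

\subsection*{Notation}
The upper half-plane is denoted by $\Hp$, and $x_+=\max(x,0)$. We write $J_\nu$ for the Bessel function of the first kind and $F(A,B;C;t)$ for the hypergeometric function.

\section{Background Material}
\subsection{Logarithmic coefficients and L\"owner chains}
For $f\in\cS$ put
\[
\log\frac{f(z)}z=2\sum_{k\geq1}\gamma_kz^k,\qquad m_k=k|\gamma_k|^2-\frac1k.
\]
Since $\cS$ is compact, $m_kr^k$ is bounded uniformly in $k$ and $f$ for each $r<1$. For an exponentially decaying function $\sigma$ on $[0,\infty)$ we define
\[
M_n[\sigma]=\sum_{k\geq1}\sigma(k/n)\,m_k,\qquad E_n=-M_n[e^{-\xi/2}].
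\]

\begin{deBranges}[\cite{dB85}]
For all $f\in\cS$ and $N\geq1$,
\[
\sum_{k=1}^N(N+1-k)m_k\leq0.
\]
\end{deBranges}

Summing by parts twice, we get $M_n[\sigma]\leq0$ whenever $\sigma$ is convex. In particular $E_n\geq0$. Applying this to $4\varepsilon e^{-\xi/2}\pm\sigma$ gives
\begin{equation}\label{eq:convex}
|M_n[\sigma]|\leq4\varepsilon E_n\qquad\text{if }|\sigma''(\xi)|\leq\varepsilon e^{-\xi/2}\text{ for all }\xi\geq0.
\end{equation}

We include the short proofs of the next two known results, in the normalization that we need.

\begin{Milin}[\cite{Mil77}]
For $f\in\cS$, $\lambda>0$ and $n\geq1$,
\begin{equation}\label{eq:milin}
|a_n(\lambda,f)|\leq d_n(2\lambda)\,e^{\lambda\Delta_n},\qquad\Delta_n=\sum_{k=1}^n\frac{d_{n-k}(2\lambda)}{d_n(2\lambda)}\,m_k.
\end{equation}
\end{Milin}
\begin{proof}
Let $\beta=2\lambda$, $a_n=a_n(\lambda,f)$, $d_n=d_n(\beta)$ and $e_n=d_0+\dots+d_n$. Then $nd_n=\beta e_{n-1}$ and $na_n=\beta\sum_{k=1}^nk\gamma_ka_{n-k}$. Set
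\[
B_n=\frac1{e_n}\sum_{j=0}^n\frac{|a_j|^2}{d_j},\qquad X_n=\frac1{e_{n-1}}\sum_{k=1}^nd_{n-k}km_k,\qquad Y_n=\frac\beta{e_n}\sum_{k=1}^ne_{n-k}m_k.
\]
The Cauchy--Schwarz inequality gives $|a_n|^2\leq d_n^2(1+X_n)B_{n-1}$, and hence $B_n\leq B_{n-1}(1+d_nX_n/e_n)$. Comparing the coefficients of $m_k$, we find that $\beta\Delta_n=X_n+Y_{n-1}$ and $Y_n=Y_{n-1}+d_nX_n/e_n$. By induction $B_n\leq e^{Y_n}$, so $|a_n|^2\leq d_n^2e^{\beta\Delta_n}$.
\end{proof}

By L\"owner's theorem \cite[Chapter 3]{Dur83}, every $f$ in a dense subset of $\cS$ is the initial element $f_0$ of a chain $\{f_t\}_{t\geq0}$ with $e^{-t}f_t\in\cS$ and
\[
\frac{\partial f_t(z)}{\partial t}=zf_t'(z)\,\frac{1+\kappa(t)z}{1-\kappa(t)z},
\]
where $\kappa$ is continuous and $|\kappa|=1$. Let $\gamma_k(t)$ and $m_k(t)$ correspond to $e^{-t}f_t$.

\begin{Weinstein}[\cite{Wei91}]
Let $0<r<1$ and define $w=w(t)\in(0,r]$ by $f_*(w)=e^{-t}f_*(r)$. Then
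\begin{equation}\label{eq:weinstein}
\sum_{k\geq1}m_kr^k=-\int_0^\infty\sum_{k\geq1}\frac{1-w}{1+w}\,w^k\,|\gamma_k'(t)|^2\,dt.
\end{equation}
\end{Weinstein}
\begin{proof}
Put $x_k=k\gamma_k(t)$, $y_k=\gamma_k'(t)$ for $k\geq1$, and $x_0=y_0=\frac12$. L\"owner's equation says that $y_k-x_k=\kappa(y_{k-1}+x_{k-1})$ for $k\geq1$. We take squared moduli, multiply by $w^k$ and sum. Since $m_k'=2\Re(\overline{x_k}y_k)$, the result is
\[
\sum_{k\geq1}m_k'(t)w^k=\frac{1-w}{1+w}\sum_{k\geq1}\big(km_k(t)+|y_k|^2\big)w^k.
\]
As $w'=-w\frac{1-w}{1+w}$, the integrand in \eqref{eq:weinstein} is the derivative of $\sum m_k(t)w^k$. This sum tends to $0$ as $t\to\infty$.
\end{proof}

\subsection{Positive integrals of Bessel functions}
We use the following formulas \cite[\S13.2 and \S5.43]{Wat44}, valid for $p>0$ and $\mu,\nu\geq0$:
\begin{gather}
\int_0^\infty e^{-pu}J_\nu(u)\,du=\frac{(\sqrt{1+p^2}-p)^\nu}{\sqrt{1+p^2}},\label{eq:laplace}\\
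\int_0^{\pi/2}J_{\mu+\nu}(2z\cos t)\cos((\mu-\nu)t)\,dt=\frac\pi2J_\mu(z)J_\nu(z).\label{eq:neumann}
\end{gather}
We call a real function $\rho\in L^1(0,\infty)$ \emph{admissible} if
\[
\int_0^\infty\rho(\xi)J_{2k}(x\xi)\,d\xi\geq0\qquad\text{for all }x>0\text{ and }k=1,2,\dotsc.
\]
Functions given on $(0,1)$ are extended by zero. Admissibility is preserved by dilations and by positive superpositions.

\begin{proposition}\label{basic}
The functions $(1-\xi^2)^{-1/2}$ and $\xi(1-\xi^2)^{1/2}$ on $(0,1)$ are admissible.
\end{proposition}
\begin{proof}
For the first function take $\mu=\nu=k$ in \eqref{eq:neumann}. For the second take $\mu=k+\frac12$ and $\nu=\mu-1$. Since $(1-\xi^2)^{1/2}=\int_\xi^1y(y^2-\xi^2)^{-1/2}\,dy$, we obtain
\[
\int_0^1\xi\sqrt{1-\xi^2}\,J_{2k}(2z\xi)\,d\xi=\frac\pi{2z^3}\int_0^zt^2J_\mu(t)J_{\mu-1}(t)\,dt.
\]
By the recurrence $J_{\mu-1}(t)=J_\mu'(t)+\mu J_\mu(t)/t$, the last integral equals
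\[
\frac{z^2}2J_\mu(z)^2+(\mu-1)\int_0^ztJ_\mu(t)^2\,dt\geq0.\qedhere
\]
\end{proof}

\subsection{Hankel integrals and Cauchy transforms}
Fix $R_0>0$ and let
\[
V=\Hp\cup\{|z|>R_0\}\cup\{\infty\}.
\]
For $R>R_0$ let $\mathcal H_R$ be the contour that runs from $-\infty-iR$ to $-iR$, along the right half of $|p|=R$ to $iR$, and then to $-\infty+iR$. For $\beta>0$ and $G$ bounded and holomorphic in $V$, we put
\[
\Lambda_\beta[G]=\frac{\Gamma(\beta)}{2\pi i}\int_{\mathcal H_R}p^{-\beta}G(ip)e^p\,dp.
\]
This does not depend on $R$, and $\Lambda_\beta[1]=1$ by Hankel's formula. Let
\[
\tau_n(\zeta)=2in\,\frac{1-\zeta}{1+\zeta},\qquad\Omega_n=\{|\zeta|<3:\ \tau_n(\zeta)\in V\}.
\]
The function $\tau_n$ maps $\D$ onto $\Hp$, so $\D\subset\Omega_n$. The next lemma is a variant of the standard contour argument for Taylor coefficients, see \cite{FO90}.

\begin{lemma}\label{coeff}
Let $\beta>0$, $b\geq0$, and let $G$ be bounded and holomorphic in $V$. Suppose that $h_n$ is holomorphic in $\Omega_n$ and $\sup_{\Omega_n}|h_n-G\circ\tau_n|\to0$. Then the $n$th Taylor coefficient of $(1-\zeta)^{-\beta}(1+\zeta)^bh_n(\zeta)$ equals
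\[
2^bd_n(\beta)\big(\Lambda_\beta[G]+o(1)\big).
\]
\end{lemma}
\begin{proof}
With $\zeta=e^{-p/n}$, the coefficient is
\[
\frac1{2\pi in}\int_{R-i\pi n}^{R+i\pi n}(1-e^{-p/n})^{-\beta}(1+e^{-p/n})^b\,h_n(e^{-p/n})\,e^p\,dp,
\]
and $\tau_n(\zeta)=2in\tanh(p/2n)$. In the rectangle $|\Re p|\leq n$, $|\Im p|\leq\pi n$ we have $|\tau_n(\zeta)|\geq c|p|$ and $n|1-\zeta|\geq c|p|$, with an absolute constant $c\in(0,1)$. Take $R>R_0/c$ and $n>R$. We may then move the path to the part of $\mathcal H_R$ in $\Re p\geq-n$, joined to the endpoints $R\pm i\pi n$ along the sides of the rectangle. The joining segments contribute $O(1/n)=o(n^{\beta-1})$. On $\mathcal H_R$, the integrand divided by $n^\beta$ is $O(|e^p|)$ and tends to $2^bp^{-\beta}G(ip)e^p$. The lemma follows by dominated convergence, since $d_n(\beta)=(1+o(1))n^{\beta-1}/\Gamma(\beta)$.
\end{proof}

For a real function $g\in C_c^\infty(\R)$, the Cauchy transform
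\[
\cC g(z)=\frac1\pi\int_\R\frac{g(x)}{x-z}\,dx
\]
is holomorphic off $\supp g$ and vanishes at infinity. Its restriction to $\Hp$ is smooth up to $\R$, and values on $\R$ will always be taken from $\Hp$. There $\Im\cC g=g$, and $\cC g$ is $2i$ times the projection of $g$ onto the positive frequencies. If $g$ is even, then $\Re\cC g$ is odd. We always take $R_0$ so large that the relevant supports lie in $[-R_0/2,R_0/2]$.

\begin{lemma}\label{kernel}
Let $G$ be bounded and holomorphic in $V$ and smooth in $\Hp\cup\R$. Suppose that $G(\infty)=1$ and that $\Im G$ has compact support on $\R$. Then
\begin{equation}\label{eq:kernel}
\Re\Lambda_\beta[G]=1+\frac1\pi\int_\R\Im G(x)\,W(x)\,dx,\qquad W(x)=\int_0^1(1-\xi)^{\beta-1}\sin(x\xi)\,d\xi.
\end{equation}
Moreover, for $x\geq1$,
\begin{equation}\label{eq:W}
W(x)=T(x)+\Gamma(\beta)x^{-\beta}\sin\Big(x-\frac{\pi\beta}2\Big),
\end{equation}
where $T^{(k)}(x)=O(x^{-1-k})$ for every $k\geq0$.
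\end{lemma}
\begin{proof}
By reflection and Liouville's theorem, $G=1+\cC(\Im G)$. Expanding $(x-ip)^{-1}$ in powers of $1/p$ and applying Hankel's formula, we get
\[
\Lambda_\beta\Big[\frac1{x-z}\Big]=i\sum_{k\geq0}\frac{\Gamma(\beta)(-ix)^k}{\Gamma(\beta+k+1)}=i\int_0^1(1-\xi)^{\beta-1}e^{-ix\xi}\,d\xi.
\]
The real part is $W(x)$, which proves \eqref{eq:kernel}. Now replace $[0,1]$ by the two vertical rays going down from $0$ and from $1$. This gives \eqref{eq:W} with $T(x)=\Re\int_0^\infty(1+it)^{\beta-1}e^{-xt}\,dt$.
\end{proof}

\section{Proof of the main results}
We begin with the perturbations of $z^2$. Let $\theta\in C_c^\infty(\R\setminus\{0\})$ be real and even, and write
\[
\varphi=\cC\theta,\qquad u=\Re\varphi|_{\R},\qquad\eta(x)=\tfrac12xu(x)\theta'(x).
\]
The functions $u$ and $\eta$ are odd. Choose an odd $\chi\in C_c^\infty(\R\setminus\{0\})$ which is nonnegative on $(0,\infty)$ and equal to $1$ near $(0,\infty)\cap\supp\theta$. For $\varepsilon,\delta>0$ let
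\begin{equation}\label{eq:ell}
\ell=\varepsilon\varphi+\varepsilon^2\,\cC(\eta+\delta\chi).
\end{equation}

\begin{lemma}\label{univ}
Fix $\theta$, $\chi$ and $\delta$. For all small $\varepsilon$, the function $H(z)=z^2e^{\ell(z)}$ is univalent in $\Hp$.
\end{lemma}
\begin{proof}
Both $\ell(z)$ and $z\ell'(z)$ are $O(\varepsilon)$, uniformly in $\Hp$. So, for small $\varepsilon$, the derivative $2+z\ell'(z)$ of $\log H$ with respect to $\log z$ has real part at least $1$. Hence, for each $r>0$, the level set $|H|=r^2$ is an arc which meets every ray from the origin in $\Hp$ exactly once. Along this arc $\arg H=2\arg z+\Im\ell$ increases strictly with $\arg z$. Let $x_+>0$ and $-x_-<0$ be its endpoints. It is enough to show that the total increase is at most $2\pi$, that is,
\[
D(r):=\Im\ell(x_+)-\Im\ell(-x_-)\geq0.
\]
By the parity of $\theta$, $\eta$ and $\chi$,
\[
D(r)=\varepsilon\big(\theta(x_+)-\theta(x_-)\big)+\varepsilon^2\big((\eta+\delta\chi)(x_+)+(\eta+\delta\chi)(x_-)\big).
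\]
The equation $x_\pm\exp(\frac12\Re\ell(\pm x_\pm))=r$ gives, uniformly in $r$,
\[
x_\pm=r\big(1\mp\tfrac12\varepsilon u(r)+O(\varepsilon^2)\big).
\]
On the compact set where $\chi(r)=1$ we therefore have, for small $\varepsilon$,
\[
D(r)=\varepsilon^2\big(-ru(r)\theta'(r)+2\eta(r)+2\delta\big)+O(\varepsilon^3)=2\delta\varepsilon^2+O(\varepsilon^3)>0.
\]
For all other $r$ the points $x_\pm$ lie outside $\supp\theta$, once $\varepsilon$ is small. Then $D(r)=\delta\varepsilon^2(\chi(x_+)+\chi(x_-))\geq0$.
\end{proof}

The next lemma is the main step for the counterexamples. The case $j=0$ serves Theorem~\ref{main}, and the case $j=1$ serves Theorem~\ref{second}.

\begin{lemma}\label{gain}
Let $j\in\{0,1\}$ and $0<\beta<j+\frac32$. Set
\[
G_0=e^{-\beta\ell/2},\qquad G_1=e^{-\beta\ell}\big(1+\tfrac12z\ell'\big)^{-\beta}.
\]
There is a function $\ell$ of the form \eqref{eq:ell} such that $z^2e^{\ell}$ is univalent in $\Hp$, $|z\ell'|<1$ in $V$, and $\Re\Lambda_\beta[G_j]>1$.
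\end{lemma}
\begin{proof}
\emph{Step 1: the second variation.} On $\R$ we expand $\Im G_j$ in powers of $\varepsilon$:
\begin{align*}
\Im G_0&=-\tfrac\beta2\varepsilon\theta+\varepsilon^2\big(-\tfrac\beta2\eta+\Im P_0+O(\delta)\big)+O(\varepsilon^3),\\
\Im G_1&=-\beta\varepsilon\big(\theta+\tfrac12x\theta'\big)+\varepsilon^2\big(-\beta(\eta+\tfrac12x\eta')+\Im P_1+O(\delta)\big)+O(\varepsilon^3).
\end{align*}
All terms are supported in a fixed compact set, and
\[
P_0=\frac{\beta^2}8\varphi^2,\qquad P_1=\frac\beta8(x\varphi')^2+\frac{\beta^2}2\big(\varphi+\tfrac12x\varphi'\big)^2.
\]
The terms of first order are even and $W$ is odd, so they contribute nothing to \eqref{eq:kernel}. Since $\varphi(-x)=-\overline{\varphi(x)}$, the functions $\Im P_j$ are odd. Put $W_0=W$ and $W_1=W-xW'$. After an integration by parts when $j=1$, Lemma~\ref{kernel} gives
\[
\Re\Lambda_\beta[G_j]=1+\frac{2\varepsilon^2}\pi\big(Q(\theta)+O(\delta)\big)+O(\varepsilon^3),
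\]
where
\begin{equation}\label{eq:Q}
Q(\theta)=-\frac\beta4\int_0^\infty xu\theta'\,W_j\,dx+\int_0^\infty\Im P_j\;W\,dx.
\end{equation}
It suffices to find $\theta$ with $Q(\theta)>0$. We then fix $\chi$, take $\delta$ small, take $\varepsilon$ small, and apply Lemma~\ref{univ}.

\emph{Step 2: the choice of $\theta$.} Fix nonnegative functions $\Theta\in C_c^\infty(1,2)$ and $\Psi\in C_c^\infty(3,4)$, neither identically zero. For large $L$ let $\theta$ be the even function given for $x>0$ by
\[
\theta(x)=\Theta(s)-L^{-1/2}\Psi(s)\cos y,\qquad s=\frac xL,\quad y=x-\frac{\pi(\beta+j)}2.
\]
Both integrands in \eqref{eq:Q} vanish outside $[L,4L]$. Let $\Phi$ be the Cauchy transform of $\Theta(|\cdot|)$ and let $U=\Re\Phi$. Then
\begin{equation}\label{eq:U}
U(s)=-\frac{2s}\pi\int_1^2\frac{\Theta(t)}{s^2-t^2}\,dt<0,\qquad s>2.
\end{equation}
The Fourier transform of $\Psi(x/L)e^{\pm ix}$ is $L\widehat\Psi(L(\xi\mp1))$. Its modulus, integrated against $1+|\xi|$ over the half-line $\pm\xi<0$, is $O(L^{-N})$ for every $N$. The same holds for $\Psi(-x/L)e^{\pm ix}$. Therefore
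\begin{equation}\label{eq:phi}
\varphi(x)=\Phi(s)-iL^{-1/2}\Psi(s)e^{iy}+O(L^{-N}),\qquad x>0,
\end{equation}
and the derivative of the error satisfies the same bound. We may ignore this error in \eqref{eq:Q}.

\emph{Step 3: the size of $Q(\theta)$.} We say that a function on $[L,4L]$ has \emph{order} $\nu$ if its $k$th derivative is $O(L^{\nu-k})$ for every $k\geq0$. Let $A$ have order $\nu$ and compact support in $(L,4L)$. Then $\int A\,dx=O(L^{\nu+1})$, while repeated integration by parts gives $\int Ae^{ihy}\,dx=O(L^{-N})$ for every $N$ and every integer $h\neq0$. So only the non-oscillating terms of the integrands matter. By \eqref{eq:W},
\[
W_j=T_j+\Gamma(\beta)x^{j-\beta}\sin y+j(1+\beta)\Gamma(\beta)x^{-\beta}\cos y,
\]
where $T_0=T$ and $T_1=T-xT'$ have order $-1$.

Consider first the second integral in \eqref{eq:Q}. By \eqref{eq:phi},
\[
\Im P_j=A_0+\Im\big(A_1e^{iy}+A_2e^{2iy}\big),
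\]
where $A_0$, $A_1$, $A_2$ have compact support in $(L,4L)$ and orders $0$, $j-\frac12$ and $2j-1$. The function $W$ is the sum of $T$ and of multiples of $x^{-\beta}e^{\pm iy}$. Hence
\[
\int_0^\infty\Im P_j\;W\,dx=O\big(1+L^{j+1/2-\beta}\big).
\]

For the first integral we have $u=U+L^{-1/2}\Psi\sin y$, up to the negligible error. Since $\Theta$ and $\Psi$ have disjoint supports,
\begin{multline*}
xu\theta'=L^{1/2}sU\Psi\sin y-L^{-1/2}sU\Psi'\cos y\\
+\big(sU\Theta'+s\Psi^2\sin^2y-L^{-1}s\Psi\Psi'\sin y\cos y\big),
\end{multline*}
where $U,\Theta,\Psi$ and their derivatives are evaluated at $s$. The bracket contains only even harmonics in $y$, with coefficients of order $0$. It gives a non-oscillating term only when multiplied by $T_j$, so it contributes $O(1)$. The second term contributes $O(L^{j+1/2-\beta})$. The first term gives a non-oscillating term only when multiplied by $\Gamma(\beta)x^{j-\beta}\sin y$. Altogether, in view of \eqref{eq:U},
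\[
Q(\theta)=\frac{\Gamma(\beta+1)}8\,L^{j+3/2-\beta}\int_3^4s^{1+j-\beta}|U(s)|\Psi(s)\,ds+O\big(1+L^{j+1/2-\beta}\big).
\]
Since $\beta<j+\frac32$, this is positive for large $L$.
\end{proof}

The positive result also needs two lemmas.

\begin{lemma}\label{bessel}
If $a\geq\frac58$, then the function $(1-\xi)^{a-1}$ on $(0,1)$ is admissible.
\end{lemma}
\begin{proof}
We must show that $\int_0^x(x-t)^{a-1}J_{2k}(t)\,dt\geq0$. Fractional integration preserves positivity, so we may assume that $a=\frac58$. Put $v=1-\xi^2$ and
\[
I[\alpha](\xi)=\frac12\int_0^v\frac{\alpha(t)}{\sqrt{v-t}}\,dt=\int_\xi^1\frac{y\,\alpha(1-y^2)}{\sqrt{y^2-\xi^2}}\,dy.
\]
By Proposition~\ref{basic}, $I[\alpha]$ is admissible whenever $\alpha\in L^1(0,1)$ is nonnegative. Termwise integration gives, for $c>0$,
\[
I\big[t^{c-1}F(A,B;c;t)\big]=\frac{\sqrt\pi\,\Gamma(c)}{2\Gamma(c+\frac12)}\,v^{c-1/2}F(A,B;c+\tfrac12;v).
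\]
We have $\xi\sqrt{1-\xi^2}=v^{1/2}F(-\frac12,\frac32;\frac32;v)$. The classical identity
\[
F(A,A+\tfrac12;2A+1;v)=\Big(\frac{1+\sqrt{1-v}}2\Big)^{-2A}
\]
shows that $(1-\xi)^{-3/8}=(2/v)^{3/8}F(-\frac3{16},\frac5{16};\frac58;v)$. Consequently
\[
(1-\xi)^{-3/8}=\tfrac38\,\xi\sqrt{1-\xi^2}+I[\alpha](\xi),
\]
where
\begin{gather*}
\alpha(t)=p_0\,t^{-7/8}F\big(-\tfrac3{16},\tfrac5{16};\tfrac18;t\big)-\tfrac38F\big(-\tfrac12,\tfrac32;1;t\big),\\
p_0=\frac{2^{11/8}\,\Gamma(5/8)}{\sqrt\pi\,\Gamma(1/8)}=0.2786\dotsc.
\end{gather*}
By Proposition~\ref{basic}, it remains to prove that $\alpha\geq0$ on $(0,1)$. Write
\[
\alpha(t)=t^{-7/8}\Big(p_0-\sum_{k\geq1}p_kt^k\Big)-\Big(\frac38-\sum_{k\geq1}q_kt^k\Big).
\]
All $p_k$ and $q_k$ are positive, and for $k\geq2$ and $k\geq1$, respectively,
\[
\frac{kp_{k+1}}{(k-1)p_k}=\frac{k(k-\frac3{16})(k+\frac5{16})}{(k^2-1)(k+\frac18)}>1,\qquad\frac{(k+1)q_{k+1}}{kq_k}=\frac{(k-\frac12)(k+\frac32)}{k(k+1)}<1.
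\]
The $k$th coefficient of $F(A,B;A+B;t)$ is asymptotic to $\Gamma(A+B)/(k\Gamma(A)\Gamma(B))$. Together with the duplication formula, this shows that $kp_{k+1}$ and $kq_k$ both tend to $3/(8\pi)$. The first sequence increases and the second decreases, so $p_{k+1}\leq q_k$ for all $k\geq1$. Using $t^{k-7/8}\leq t^{k-1}$ for $k\geq1$ and $t^{-7/8}\geq\frac{15}8-\frac78t$, we obtain
\[
\alpha(t)\geq p_0\Big(\frac{15}8-\frac78t\Big)-p_1-\frac38+(q_1-p_2)t+(q_2-p_3)t^2.
\]
Here $0.278<p_0<0.279$, $q_1=\frac9{32}$, $q_2=\frac{45}{512}$, and
\[
p_1=\tfrac{15}{32}p_0<0.131,\qquad p_2=\tfrac{91}{192}p_1<0.062,\qquad p_3=\tfrac{1073}{1632}p_2<0.041.
\]
Thus $\alpha(t)\geq0.015-0.025t+0.046t^2>0$.
\end{proof}

The case $a=1$ shows that every nonnegative decreasing function in $L^1(0,\infty)$ is admissible. We can now prove an asymptotic form of de Branges' theorem for weights that need not be convex.

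\begin{lemma}\label{asymp}
Let $\sigma\in C^2[0,\infty)$ have compact support, and suppose that $-\sigma'$ is admissible. For every $\varepsilon>0$ there is $n_0$ such that
\[
M_n[\sigma]\leq8\varepsilon E_n\qquad\text{for all }n\geq n_0\text{ and all }f\in\cS.
\]
\end{lemma}
\begin{proof}
The function $e^\xi\sigma''(\xi)$ is a continuous function of $e^{-\xi}\in[0,1]$. By Weierstrass' theorem there is a real finite sum $\widetilde\sigma(\xi)=\sum_{h=1}^Nc_he^{-h\xi}$ with
\[
0\leq\widetilde\sigma''(\xi)-\sigma''(\xi)\leq\varepsilon e^{-\xi}.
\]
Then $-(\widetilde\sigma-\sigma)'$ is nonnegative, decreasing and integrable. Hence $-\widetilde\sigma'$ is admissible.

Define $s_h>0$ by $\sinh(s_h/2)=h/(2n)$, and put $\sigma_n(\xi)=\sum_hc_he^{-ns_h\xi}$. We apply \eqref{eq:weinstein} with $r=e^{-s_h}$. If $x=2ne^{-t/2}$ and $p=h/x$, then $(1-w)^2=4p^2w$, so
\[
w=\big(\sqrt{1+p^2}-p\big)^2,\qquad\frac{1-w}{1+w}=\frac p{\sqrt{1+p^2}}.
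\]
By \eqref{eq:laplace},
\[
\frac{1-w}{1+w}\,w^k=\int_0^\infty he^{-h\xi}J_{2k}(x\xi)\,d\xi.
\]
The number $x$ does not depend on $h$. Multiplying by $c_h$ and summing, we get
\[
M_n[\sigma_n]=-\int_0^\infty\sum_{k\geq1}|\gamma_k'(t)|^2\Big(\int_0^\infty-\widetilde\sigma'(\xi)J_{2k}(2ne^{-t/2}\xi)\,d\xi\Big)\,dt\leq0.
\]
By density, $M_n[\sigma_n]\leq0$ for every $f\in\cS$. Since $ns_h\to h\geq1$, we have $|\sigma_n''-\sigma''|\leq2\varepsilon e^{-\xi/2}$ for large $n$. Now apply \eqref{eq:convex} to $\sigma-\sigma_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(i) Let $\beta=2\lambda<\frac32$, and take $\ell$ from Lemma~\ref{gain} with $j=0$. The function $H=z^2e^\ell$ is univalent and has no zeros in $\Hp$. Put $g_n=e^{-\ell\circ\tau_n}$. Then
\[
-\frac{4n^2}{H\circ\tau_n}=(1+4f_*)g_n
\]
is univalent in $\D$. Let $f_n\in\cS$ be its normalization. It is a constant multiple of
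\[
\frac{(1+4f_*(\zeta))g_n(\zeta)-g_n(0)}4=f_*(\zeta)\Big(g_n(\zeta)+\frac{(1-\zeta)^2\,(g_n(\zeta)-g_n(0))}{4\zeta}\Big).
\]
We have $\ell(z)=O(1/(1+|z|))$ in $V$. Hence, in $\Omega_n$, the function $g_n$ is bounded away from $0$ and $\infty$, and $(1-\zeta)(g_n(\zeta)-1)=O(1/n)$. The last fraction above is therefore $O(1/n)$ where $|\zeta|\geq\frac12$, and by the maximum principle in all of $\Omega_n$. Evaluating at $0$ shows that the normalizing constant is $1+O(1/n)$. It follows that
\[
\Big(\frac{f_n(\zeta)}\zeta\Big)^\lambda=(1-\zeta)^{-\beta}h_n(\zeta),
\]
where $h_n$ is holomorphic in $\Omega_n$ and $h_n=G_0\circ\tau_n+O(1/n)$ there. By Lemmas~\ref{coeff} and~\ref{gain},
\[
\liminf_{n\to\infty}K_n(\lambda)\geq\lim_{n\to\infty}\frac{|a_n(\lambda,f_n)|}{d_n(2\lambda)}=|\Lambda_\beta[G_0]|>1.
\]

(ii) The case $\lambda\geq1$ is known \cite{HH86}, so let $a=2\lambda-1\in[\frac58,1)$. Since $K_n(\lambda)\geq1$, by \eqref{eq:milin} it is enough to prove that $\limsup_n\sup_{f\in\cS}\Delta_n\leq0$. We have $\Delta_n=\sum_k\omega_km_k$, where $\omega_k=0$ for $k>n$ and
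\[
\omega_k=\frac{d_{n-k}(2\lambda)}{d_n(2\lambda)}=\prod_{h=n-k+1}^n\frac h{h+a},\qquad1\leq k\leq n.
\]
Bernoulli's inequality gives $(1-1/h)^a\leq h/(h+a)\leq(1+1/h)^{-a}$. Hence
\begin{equation}\label{eq:omega}
\Big(1-\frac kn\Big)_+^a\leq\omega_k\leq\Big(1-\frac k{n+1}\Big)_+^a.
\end{equation}
Because $m_k\geq-1/k$, every exponentially decaying $\sigma$ with $\sigma(k/n)\geq\omega_k$ for all $k$ satisfies
\begin{equation}\label{eq:major}
\Delta_n\leq M_n[\sigma]+\sum_{k\geq1}\frac{\sigma(k/n)-(1-k/n)_+^a}k.
\end{equation}
We use this twice. First, for $n\geq4$, \eqref{eq:omega} allows $\sigma=e^{-\xi/2}$. The last sum in \eqref{eq:major} is then a Riemann sum of a convergent integral, so
\begin{equation}\label{eq:tight}
\Delta_n\leq-E_n+C,
\end{equation}
with $C$ independent of $n$ and $f$.

Next, fix $\delta>0$ and a smooth probability density $\psi$ with compact support in $(1+\delta,1+2\delta)$. Let
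\[
\sigma(\xi)=\int\Big(1-\frac\xi x\Big)_+^a\psi(x)\,dx.
\]
This function is smooth on $[0,\infty)$ and has compact support, and $-\sigma'$ is admissible by Lemma~\ref{bessel}. By \eqref{eq:omega} it may be used in \eqref{eq:major} when $n\geq1/\delta$. The last sum in \eqref{eq:major} then tends to
\[
\int_0^\infty\frac{\sigma(\xi)-(1-\xi)_+^a}\xi\,d\xi=\int\psi(x)\log x\,dx<2\delta,
\]
by Frullani's formula. Given $\varepsilon>0$, Lemma~\ref{asymp} now yields $\Delta_n\leq8\varepsilon E_n+2\delta$ for all large $n$ and all $f\in\cS$. If $\Delta_n\geq0$, then $E_n\leq C$ by \eqref{eq:tight}, and so $\Delta_n\leq8\varepsilon C+2\delta$. Since $\varepsilon$ and $\delta$ are arbitrary, the proof is complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{second}}]
Take $\ell$ from Lemma~\ref{gain} with $j=1$ and $\beta=q$. Let $H=z^2e^\ell$, and let $f_n\in\cS$ be the normalization of $H\circ\tau_n$. We have $H'=2ze^\ell(1+\frac12z\ell')$, and $\tau_n\tau_n'$ is a constant multiple of $(1-\zeta)(1+\zeta)^{-3}$. Therefore
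\[
f_n'(\zeta)^{-q}=(1-\zeta)^{-q}(1+\zeta)^{3q}\,\frac{G_1(\tau_n(\zeta))}{G_1(2in)},\qquad f_*'(-\zeta)^{-q}=(1-\zeta)^{-q}(1+\zeta)^{3q}.
\]
Since $G_1(2in)\to1$, Lemma~\ref{coeff} applies to both functions. It gives
\[
\lim_{n\to\infty}\frac{|b_n(q,f_n)|}{|b_n(q,f_*)|}=|\Lambda_q[G_1]|>1.\qedhere
\]
\end{proof}

\end{document}
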